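# A short proof that linear length-ODEs capture polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bournez, Durand and Ouazzani showed that the polynomial-time functions are exactly those generated from basic arithmetic by composition and linear length-ODEs. We give a short, self-contained proof that starts from Turing machines. A stack of bits is stored as a pair of integers. Its top symbol is the sign of the first integer, push and pop are linear maps, and a binary input is encoded by a closed formula. In these coordinates the transition table of the machine is already a linear length-ODE.

## 1. The theorem

Let $\ell(x)$ be the binary length of $x\in\mathbb N$, with $\ell(0)=0$. Let $\mathsf{sg}(s)$ be $1$ if $s>0$ and $0$ otherwise. An *sg-polynomial* is an expression built from variables and integer constants using $+,-,\times,\mathsf{sg}$.

A function $\mathbf f(x,\mathbf y)$, with $x\in\mathbb N$ and values in $\mathbb Z^m$, is defined from $\mathbf g$ and $\mathbf h$ by a *linear length-ODE* if $\mathbf f(0,\mathbf y)=\mathbf g(\mathbf y)$ and

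$$
\mathbf f(x+1,\mathbf y)=\mathbf f(x,\mathbf y)+\bigl(\ell(x+1)-\ell(x)\bigr)\bigl(A\cdot\mathbf f(x,\mathbf y)+B\bigr).\tag{1}
$$

The entries of the matrix $A$ and the vector $B$ are sg-polynomials in $\mathbf f(x,\mathbf y)$, $\mathbf h(x,\mathbf y)$, $x$ and $\mathbf y$. They must be *essentially constant* in $\mathbf f$, which means that $\mathbf f$ occurs in them only under $\mathsf{sg}$. Equation (1) is abbreviated $\partial\mathbf f/\partial\ell=A\mathbf f+B$.

The class $\mathbb{DL}$, called $\mathbb{LDL}$ in later papers, is the least class that contains $0$, $1$, the projections, $\ell,+,-,\times,\mathsf{sg}$, and is closed under composition (when defined) and linear length-ODEs. The class $\mathbf{FPTIME}$ consists of the integer functions that Turing machines compute in polynomial time, with numbers written in binary. A vector-valued function belongs to a class when its components do.

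**Theorem** (Bournez, Durand and Ouazzani [1]). $\mathbb{DL}=\mathbf{FPTIME}$.

## 2. Previous proofs and what is new

The theorem appeared in [1] and was published by Bournez and Durand [2], [3, Theorem 6.7]. Theirs is the simplest earlier proof that I know.

For $\mathbb{DL}\subseteq\mathbf{FPTIME}$, the proof in [1] develops an explicit solution formula for linear discrete ODEs and a change-of-variable theory, and then bounds the growth of solutions.

For the converse, it simulates integer register machines, one instruction type at a time. It therefore needs the theorem that these machines simulate Turing machines in polynomial time, which [1] calls "easy (but tedious)" and does not prove. That theorem contains the real obstacle. The usual integer code of a tape is read by division with remainder, but (1) allows only linear updates of the unknown, selected by sign tests. For the instruction set printed in [1], the omitted theorem is in fact false, although this is repairable (see the Appendix).

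Blanc and Bournez [4, 5] simulate Turing machines directly. They work in different algebras, with real values and division by constants, and they need further constructions to convert between integers and tape codes.

**What is new** is a proof of the full theorem that needs no register machines, no division, no input or output conversion ODEs, and no discrete calculus. The inclusion $\mathbf{FPTIME}\subseteq\mathbb{DL}$ follows from the three identities of the Lemma in Section 4. It uses exactly two ODEs: the equation for $y^{\ell(x)}$, and one homogeneous system that is the machine's transition table. No result of [1] and no other characterization of polynomial time is assumed.

**Credit.** Treating a tape as two stacks is textbook material [7]. Coding stacks as fractions, so that push and pop become affine, is a standard idea; see Moore [8] and Siegelmann and Sontag [9]. Bournez [6] recently used dyadic stacks, with transitions indexed by sign patterns, for a different characterization of P and PSPACE. Our pop operation is the step of nonrestoring division. The growth estimate, the selection of cases by products of signs, and the polynomial clock are streamlined from [1]. The contribution here is the choice of code: digits $\pm1$, with numerator and denominator kept as separate integers.

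## 3. Proof that $\mathbb{DL}\subseteq\mathbf{FPTIME}$

The difference $\ell(x+1)-\ell(x)$ is $1$ when $x$ has the form $2^t-1$, in which case $\ell(x)=t$. Otherwise it is $0$. So, by induction on $x$, the solution of (1) is

$$
\mathbf f(x,\mathbf y)=F_{\ell(x)},\qquad F_0=\mathbf g(\mathbf y),\qquad F_{t+1}=(I+A_t)F_t+B_t,\tag{2}
$$

where $A_t,B_t$ are the values of $A,B$ at $\bigl(F_t,\ \mathbf h(2^t-1,\mathbf y),\ 2^t-1,\ \mathbf y\bigr)$.

The basic functions are in $\mathbf{FPTIME}$, which is closed under composition. It remains to show that (2) can be run in polynomial time when $\mathbf g,\mathbf h\in\mathbf{FPTIME}$. Let $n$ be the total length of the input $(x,\mathbf y)$. There are $\ell(x)\le n$ rounds, and each calls $\mathbf h$ once and evaluates fixed expressions. So it suffices to show that the $F_t$ have polynomial length.

Each entry of $A$ or $B$ is a fixed polynomial in $\mathbf h$, $x$, $\mathbf y$ and its outermost $\mathsf{sg}$-subterms. Those subterms equal $0$ or $1$, whatever $F_t$ is. Hence, for $t<\ell(x)$, the entries of $I+A_t$ and $B_t$ have absolute value at most $K=2^{P(n)}$, for a fixed polynomial $P\ge0$. In the maximum norm,

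$$
\|F_{t+1}\|+1\le (m+1)K\,(\|F_t\|+1).
$$

Thus $\|F_t\|+1\le((m+1)K)^n(\|\mathbf g(\mathbf y)\|+1)$ for all $t\le\ell(x)$. This bound has polynomial length. ∎

## 4. Proof that $\mathbf{FPTIME}\subseteq\mathbb{DL}$

Let $\varphi:\mathbb N^p\to\mathbb Z$ be computed by a Turing machine in polynomial time. This case suffices, since an argument $y\in\mathbb Z$ can be replaced by the two natural numbers $y\,\mathsf{sg}(y)$ and $-y\,\mathsf{sg}(-y)$. We write $\operatorname{sgn}s\in\{-1,0,1\}$ for the ordinary sign, applied coordinatewise to vectors.

### Step 1. Tapes are stacks

Cut each tape at its head and keep each half on a stack, with the cell nearest the head on top. Write tape symbols as blocks of bits of a fixed length, and let an empty stack stand for blanks. One step of the Turing machine is then a bounded number of pops and pushes.

Supply the inputs $y_1,\dots,y_p$ in binary on $p$ further stacks, most significant bit on top. All other stacks start empty. The finite control first pops the inputs, writes them on the simulated tape and rewinds the head. It then runs the Turing machine. Finally it walks along the result and prints its binary digits, most significant first, negating them if the result is negative.

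We now have a finite set $Q$ of states and some number $k$ of stacks of bits. At each step, the state and the stack tops (a bit, or "empty") determine the next state and at most one action: push a bit, pop a bit, or print a digit $e\in\{-1,0,1\}$. After polynomially many steps, the printed digits have base-2 value $\varphi(\mathbf y)$. From then on the machine stays in a halting state and does nothing.

### Step 2. Stacks are pairs of integers

On the stacks, write the bits $0,1$ as $-1,+1$. For a stack $w=a_1\cdots a_n$ with top $a_1$, put

$$
r(w)=\sum_{i=1}^n a_i2^{-i}.
$$

Say that $(s,d)\in\mathbb Z^2$ *represents* $w$ if $d>0$ and $s/d=r(w)$.

**Lemma.**

1. *(Reading.)* If $(s,d)$ represents $w$, then $\operatorname{sgn}s$ is the top of $w$, or $0$ if $w$ is empty.
2. *(Updating.)* Pushing $a$, and popping a top symbol $a$, are performed by the linear maps
$$
\mathrm{push}_a(s,d)=(s+ad,\ 2d),\qquad \mathrm{pop}_a(s,d)=(2s-ad,\ d).
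$$
3. *(Input.)* The stack holding the binary expansion of $y\in\mathbb N$ is represented by
$$
\bigl(2y+1-2^{\ell(y)},\ 2^{\ell(y)}\bigr).
$$

*Proof.* The empty stack has $r=0$. For every $w$ we have $|r(w)|<1$ and $2r(aw)=a+r(w)$. These facts give 1 and 2. If $y$ has binary digits $b_1\cdots b_n$, where $n=\ell(y)$, then $2^nr(w)=\sum_i(2b_i-1)2^{n-i}=2y-(2^n-1)$. This gives 3. ∎

For example, $6=110_2$ is represented by $(5,8)$. Successive pops give $(2,8)$, $(-4,8)$ and $(0,8)$. The signs $+,+,-,0$ read "1, 1, 0, empty".

### Step 3. The machine is a linear length-ODE

Represent a configuration by an integer vector

$$
v=\bigl(s_1,d_1,\dots,s_k,d_k,\ (u_q)_{q\in Q},\ z\bigr)\in\mathbb Z^m .
$$

Here $(s_i,d_i)$ represents stack $i$. The coordinate $u_q$ is $1$ for the current state and $0$ for the others. The coordinate $z$ is the value of the digits printed so far.

By part 1 of the Lemma, the sign vector $\sigma=\operatorname{sgn}v$ displays the state $q$ and all the stack tops, so it determines the transition. Once $\sigma$ is fixed, the transition is linear in $v$:

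- a push or pop is one of the maps in part 2 of the Lemma;
- printing $e$ is $z\mapsto 2z+e\,u_q$;
- passing from state $q$ to state $q'$ swaps $u_q$ and $u_{q'}$.

So the next configuration is represented by $M_\sigma v$, for an integer matrix $M_\sigma$ that depends only on $\sigma$. If $\sigma$ is not the sign vector of any configuration, put $M_\sigma=I$.

Define

$$
\chi_1(s)=\mathsf{sg}(s),\qquad \chi_{-1}(s)=\mathsf{sg}(-s),\qquad \chi_0(s)=1-\mathsf{sg}(s)-\mathsf{sg}(-s).
$$

The product $\prod_i\chi_{\sigma_i}(v_i)$ is $1$ if $\operatorname{sgn}v=\sigma$ and $0$ otherwise. Let $v_0(\mathbf y)$ represent the initial configuration, using part 3 of the Lemma for the inputs and $(0,1)$ for the other stacks. Consider

$$
V(0,\mathbf y)=v_0(\mathbf y),\qquad
\frac{\partial V}{\partial\ell}=\Biggl(\sum_{\sigma\in\{-1,0,1\}^m}\Bigl(\prod_{i=1}^m\chi_{\sigma_i}(V_i)\Bigr)(M_\sigma-I)\Biggr)V.\tag{3}
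$$

The coefficient matrix is a fixed expression in which $V$ occurs only under $\mathsf{sg}$, so (3) is a linear length-ODE. Its recurrence (2) is $F_{t+1}=M_{\operatorname{sgn}F_t}F_t$. Therefore $V(x,\mathbf y)$ represents the configuration after $\ell(x)$ steps.

### Step 4. The initial value and the clock

The function $E(x,y)=y^{\ell(x)}$ is in $\mathbb{DL}$, because by (2) it solves

$$
E(0,y)=1,\qquad \partial E/\partial\ell=(y-1)E.
$$

Every coordinate of $v_0$ is $0$, $1$, $E(y_i,2)$ or $2y_i+1-E(y_i,2)$. Hence $v_0\in\mathbb{DL}$, and so $V\in\mathbb{DL}$.

Let $Y=y_1+\dots+y_p+2$ and $N=\ell(Y)$. Since $N\ge2$ and $N\ge\ell(y_i)$ for all $i$, there is a constant $c$ such that the machine of Step 1 always halts within $N^c$ steps. Put $C_0=2$ and $C_{j+1}=E(Y,C_j)$. Then $C_c=2^{N^c}$ is a function of $\mathbf y$ in $\mathbb{DL}$, and $\ell(C_c)>N^c$.

Therefore $\varphi(\mathbf y)$ is the $z$-coordinate of $V(C_c,\mathbf y)$, and $\varphi\in\mathbb{DL}$. ∎

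## Appendix. The step omitted in the original proof

This appendix is not used above. It justifies the remark in Section 2.

The register machines of [1] have integer registers and the instructions $R_j:=R_j\pm R_k$, $R_j:=0$, $R_j:=1$, "if $R_j=0$ goto", and "halt". *No such machine computes $y\bmod 2$ in polynomial time.*

Suppose one computes it within $T$ steps on all $n$-bit inputs, where $n\ge3$. Run it for $T$ steps on an indeterminate $X$, treating a register as zero only when it holds the zero polynomial. Every register always holds a polynomial $aX+b$, so each test is answered wrongly for at most one value of $X$.

Hence all but at most $T$ of the $2^{n-1}$ inputs of length $n$ follow this run, and their outputs are given by a single polynomial $aX+b$. That polynomial agrees with parity on at most $2$ of these inputs if $a\ne0$, and on at most $2^{n-2}$ of them if $a=0$. So $T\ge2^{n-2}$.

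Adding a sign test gives essentially the addition machines of Floyd and Knuth [10], and the simulation in [1] adapts to them. That route must then still include, or cite, a simulation of Turing machines by addition machines.
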